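\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PP}{\mathsf P}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\CAT}{\mathsf{CAT}_\infty}
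\newcommand{\COC}{\mathsf{COC}_\infty}
\newcommand{\RIG}{\mathsf{RIG}}
\newcommand{\CRig}{\mathsf{Rig}^{\mathsf{Conv}}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Disk}{\mathsf{Disk}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{2-Rigs without Symmetry: Coexponentiable Objects and Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2-rigs, exponentiability, dualizability, operads.}
\subjclass[2020]{18N70, 18N10, 18M05, 18M15}

\begin{abstract}
Anel, Fiore and Gambino proved that a symmetric 2-rig is coexponentiable exactly when its underlying cocomplete category is dualizable. We solve the coexponentiability problem for $\infty$-categories, over any symmetric base, for multiplications governed by any one-coloured operad, and for morphisms as well as objects. In particular, an $\EE_n$-monoidal 2-rig is coexponentiable if and only if it is dualizable, it is symmetric, and the spaces of symmetric morphisms out of it are $(n-2)$-truncated. We also determine the coexponentiable objects of the bicategory of convolution 2-rigs, which proves a conjecture of the same authors.
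\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebra $R$ is \emph{coexponentiable} if the coproduct functor $R+(-)$ has a left adjoint. Geometrically, this says that affine mapping objects out of the spectrum of $R$ exist. Niefield~\cite{Nie} showed that a commutative algebra over a commutative ring is coexponentiable exactly when it is finitely generated and projective as a module, and Niefield and Wood~\cite{NW} extended this to rigs and quantales. Anel, Fiore and Gambino~\cite[Theorem~4.10]{AFG} recently proved the categorified statement, conjectured by Joyal. It concerns symmetric 2-rigs, that is, cocomplete categories with a symmetric tensor product distributing over colimits. Such a 2-rig is coexponentiable exactly when it is dualizable as a cocomplete category or, equivalently, a retract of a presheaf category.

These theorems rest on the fact that coproducts of commutative algebras are tensor products. For monoidal or braided 2-rigs the coproduct is instead a kind of free product, and dualizability is no longer the right condition. Our first result gives the right one for every degree of commutativity. In it, the underlying category of a 2-rig may be an $\infty$-category, and the base $K$ is any symmetric 2-rig.

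\begin{thmA}
Let $1\le n\le\infty$. An $\EE_n$-monoidal 2-rig $R$ over $K$ is coexponentiable if and only if
\begin{enumerate}
\item $R$ is dualizable as a $K$-module, and
\item $R$ underlies a symmetric 2-rig over $K$ whose space of morphisms to any symmetric 2-rig over $K$ is $(n-2)$-truncated.
\end{enumerate}
For $n=\infty$ the second condition is vacuous.
\end{thmA}

The theorem of~\cite{AFG} is the case $K=\Set$, $n=\infty$. Taking spaces for $K$ and $n=\infty$ gives the higher-categorical version anticipated there. For finite $n$, commutativity is part of the conclusion. For instance, an ordinary braided 2-rig is coexponentiable if and only if it is a retract of a presheaf category, its braiding is a symmetry, and no symmetric morphism out of it has a non-trivial automorphism. The only coexponentiable ordinary monoidal 2-rigs are $\Set$ and the zero 2-rig (Corollary~\ref{cor:ordinary}).

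We deduce Theorem~A from a criterion that applies to every morphism and every operad with one colour. Write $U_A$ for the enveloping operad of an algebra $A$, and $E_A=U_A(1)$ for its enveloping algebra.

\begin{thmB}
Let $\cO$ be a one-coloured $\infty$-operad and $f\colon A\to R$ a morphism of $\cO$-monoidal 2-rigs over $K$. Pushout along $f$ has a 2-categorical left adjoint if and only if $E_R$ is a dualizable right $E_A$-module and the canonical functor
\[
E_R\otimes_{E_A}U_A(k)\longrightarrow U_R(k)
\]
is an equivalence for $k\ge2$ and is of the form $x+(-)\colon N\to N_{x/}$ for $k=0$.
\end{thmB}

If $\cO$ has a unital multiplication, these conditions force the last functor to be an equivalence too. In that form the criterion also holds for rings, rigs and ring spectra (Theorem~\ref{thm:unital}).

The passage from preservation of limits to dualizability follows the method of~\cite{NW,AFG}. The new step is to show that a pushout functor which preserves pullbacks has no non-linear terms. We do this with a cross-effect argument on multigraded algebras, followed by an argument of Eckmann--Hilton type. The resulting condition is a mirror image of the one found by Drummond-Cole and Hackney~\cite{DH} for restriction along a map of operads to have a right adjoint. The comparison between coproducts and tensor products of algebras has been studied by Lurie~\cite[\S5.3.3]{HA} and by Schlank and Yanovski~\cite{SY}, whose section of the comparison map we use.

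Lastly, \cite[\S5]{AFG} conjectures that the opposite of the bicategory of convolution 2-rigs is not cartesian closed, and shows that cartesian convolution 2-rigs are coexponentiable in that bicategory. We prove that they are the only ones (Theorem~\ref{thm:conv}).

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes conventions and recalls enveloping operads. Section~\ref{sec:coc} treats cocomplete categories. Theorems~B and~A are proved in Sections~\ref{sec:mor} and~\ref{sec:obj}, respectively. Section~\ref{sec:conv} is devoted to convolution 2-rigs.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Categories}

We use the language of~\cite{HTT,HA}. From now on, `category' means $\infty$-category, and 1-categories are called \emph{ordinary}. As in~\cite{AFG} we fix regular cardinals $\lambda>\kappa>\aleph_0$, and `small' means $\kappa$-small. We take $\lambda$ to be inaccessible and use it as our universe. Thus presentability, and unqualified limits and colimits in presentable categories, refer to $\lambda$.

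\begin{defn}
A \emph{ground category} is a presentably symmetric monoidal category $(\V,\otimes,\one)$ which is semiadditive and is generated under colimits by dualizable objects.
\end{defn}

Modules over a commutative ring, rig or ring spectrum form ground categories. Our main example is given in Proposition~\ref{prop:ground}. Throughout, $\V$ denotes a ground category.

\subsection*{Coexponentiability and dualizability}

A morphism $f\colon A\to R$ in a presentable category $\mathcal C$ is \emph{coexponentiable} if the endofunctor $R+_A(-)$ of $\mathcal C_{A/}$ has a left adjoint. An object is coexponentiable if the morphism to it from the initial object is. The functor $R+_A(-)$ preserves filtered colimits. Hence $f$ is coexponentiable if and only if this functor preserves limits~\cite[5.5.2.9]{HTT}.

Let $B$ be an associative algebra in $\V$. A right $B$-module $N$ is \emph{dualizable} if the canonical map $N\otimes_B N^\vee\to\Hom_B(N,N)$ is an equivalence, where $N^\vee=\Hom_B(N,B)$. In that case $N\otimes_B(-)\simeq\Hom_B(N^\vee,-)$; see~\cite[\S4.6.2]{HA}. The next lemma is proved as in~\cite[Proposition~4.12]{AFG}.

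\begin{lem}\label{lem:dual}
A right $B$-module $N$ is dualizable if and only if $N\otimes_B(-)$ preserves limits.
\end{lem}

\begin{proof}
Necessity is clear. If $N\otimes_B(-)$ preserves limits, both sides of the canonical map
\[
N\otimes_B\Hom_B(M,B)\longrightarrow\Hom_B(M,N)
\]
send colimits in the right module $M$ to limits. The map is an equivalence for $M=X\otimes B$ with $X$ dualizable. These modules generate under colimits, so it is an equivalence for $M=N$.
\end{proof}

\subsection*{Algebras and enveloping operads}

Let $\cO$ be an $\infty$-operad with one colour, with spaces of operations $\cO(k)$. It has a \emph{unital multiplication} if there are $\mu\in\cO(2)$ and $e\in\cO(0)$ with $\mu(-,e)\simeq\id$. It is \emph{reduced} if $\cO(0)$ and $\cO(1)$ are contractible. The operads $\EE_n$, for $1\le n\le\infty$, have both properties.

By a \emph{$\V$-algebra} we mean a presentably symmetric monoidal category $\W$ under $\V$. A \emph{base change} is a colimit-preserving symmetric monoidal functor $\W\to\W'$ under $\V$. We recall some facts from~\cite[\S\S3.1.3, 3.2]{HA}. The category $\Alg(\W)$ of $\cO$-algebras is presentable and has a pointwise tensor product. Its forgetful functor is monadic and preserves sifted colimits, and we write $F$ for the left adjoint. A base change has a lax monoidal right adjoint, so it preserves free algebras and colimits of algebras.

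For $A\in\Alg(\V)$, let $\Alg_A(\W)=\Alg(\W)_{A/}$ be the category of \emph{$A$-algebras}. Its forgetful functor to $\W$ is again monadic and preserves sifted colimits, with left adjoint $F_A(C)=A+F(C)$.

Let $\mathfrak S$ be the groupoid of finite sets. The category $\V^{\mathfrak S}$ of symmetric sequences is the free $\V$-algebra on an object $\mathsf x$. Hence endofunctors of $\W$ that are natural in $\W$ correspond to symmetric sequences, and their composition corresponds to the composition product (see~\cite[\S3.1]{BCN}). The monad $F_A$ is natural in $\W$. It is therefore given by a monoid $U_A=F_A(\mathsf x)$ for that product, called the \emph{enveloping operad} of $A$~\cite{BM,Fre,Car}:
\[
F_A(C)\simeq\bigoplus_{k\ge0}\big(U_A(k)\otimes C^{\otimes k}\big)_{h\Sigma_k}.
\]
We have $U_A(0)=A$. The unary part $E_A=U_A(1)$ is an associative algebra, and every $A$-algebra has an underlying left $E_A$-module.

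Given $f\colon A\to R$ in $\Alg(\V)$, we write
\[
\Phi(T)=R+_AT,\qquad \Psi(M)=E_R\otimes_{E_A}M
\]
for an $A$-algebra $T$ and a left $E_A$-module $M$ in any $\W$. The coprojection $T\to\Phi(T)$ extends to an $E_R$-linear map
\[
\alpha_T\colon\Psi(T)\longrightarrow\Phi(T),
\]
natural in $T$ and compatible with base change. For $T=F_A(\mathsf x)$ its components are $\Sigma_k$-equivariant maps
\[
\alpha(k)\colon E_R\otimes_{E_A}U_A(k)\longrightarrow U_R(k).
\]
Note that $\alpha(0)=\alpha_A$ and that $\alpha(1)$ is always an equivalence. Base change along $\mathsf x\mapsto C$ gives
\begin{equation}\label{eq:free}
\alpha_{F_A(C)}\simeq\bigoplus_{k\ge0}\big(\alpha(k)\otimes C^{\otimes k}\big)_{h\Sigma_k}.
\end{equation}

\begin{lem}\label{lem:square}
If $\alpha(k)$ is an equivalence for all $k\ge2$, then for every $T\in\Alg_A(\V)$ the following square is a pushout in $\V$.
\[
\begin{tikzcd}
\Psi(A)\ar[r,"\alpha(0)"]\ar[d] & R\ar[d]\\
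\Psi(T)\ar[r,"\alpha_T"'] & \Phi(T)
\end{tikzcd}
\]
\end{lem}

\begin{proof}
For free $T$ this follows from~\eqref{eq:free}. All four corners preserve sifted colimits in $T$, and every $A$-algebra is a geometric realization of free ones.
\end{proof}

\section{Cocomplete categories and their duals}\label{sec:coc}

\subsection*{Cocomplete categories}

Let $\CAT$ be the category of $\lambda$-small categories. Let $\COC$ be the subcategory of those with small colimits and of the \emph{cocontinuous} functors, meaning those that preserve small colimits. We use the following standard facts~\cite[\S4.8.1, 4.8.4.2, 5.3.2.9, 5.3.2.11]{HA}, \cite[\S\S5.5.3, 5.5.7]{HTT}.

The category $\COC$ is presentably symmetric monoidal, and its tensor product classifies functors that are cocontinuous in each variable. The forgetful functor to $\CAT$ preserves $\kappa$-filtered colimits and has a symmetric monoidal left adjoint $\PP$, the presheaf construction. The unit is the category $\Spc=\PP(1)$ of small spaces. The functor $C\mapsto\widehat C=\mathrm{Ind}_\kappa(C)$, from $\COC$ to presentable categories and left adjoints, is symmetric monoidal and preserves colimits. One recovers $C$ as the $\kappa$-compact objects of $\widehat C$. Colimits of presentable categories are computed as limits along the right adjoints.

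\begin{defn}
Let $K$ be a commutative algebra in $\COC$, and let $\Mod_K$ be its category of modules. An \emph{$\cO$-monoidal 2-rig over $K$} is an $\cO$-algebra in $\Mod_K$. It is called \emph{symmetric} when $\cO=\EE_\infty$.
\end{defn}

Put $\PP_K(J)=K\otimes\PP(J)$. The category $\Set$ of small sets is an idempotent algebra whose modules are the ordinary cocomplete categories~\cite[4.8.2.15]{HA}. Over $\Set$, the operads $\EE_1$, $\EE_2$ and $\EE_n$ for $n\ge3$ give the ordinary monoidal, braided and symmetric 2-rigs, respectively~\cite[\S\S5.1.1--5.1.2]{HA}.

\subsection*{Dualizable cocomplete categories}

For $K=\Set$ the next statement is~\cite[Theorem~3.8]{AFG}, and for presentable $\infty$-categories it is due to Anel and Lejay~\cite[\S5]{AL}. We include a proof in the present setting.

\begin{prop}\label{prop:retract}
Let $K$ be $\Spc$ or $\Set$. A $K$-module is dualizable if and only if it is a retract in $\Mod_K$ of $\PP_K(J)$ for some small category $J$.
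\end{prop}

\begin{proof}
The hom-functor of a small category $J$ exhibits $\PP(J^\op)$ as a dual of $\PP(J)$, the triangle identities being the co-Yoneda lemma. Dualizability passes to $K\otimes\PP(J)$ and to its retracts.

Conversely, let $C$ have dual $D$. Since $K$ is idempotent, $D\otimes C\simeq\Hom_K(C,C)$. Let $z\in D\otimes C$ correspond to the identity. The functor $L\colon D\otimes\PP(C)\to D\otimes C$ becomes a localization after applying $\mathrm{Ind}_\kappa$. So in $\widehat{D\otimes C}$ the object $z$ is the colimit of $Lw$, where $w$ ranges over a $\kappa$-filtered diagram in $D\otimes\PP(C)$.

As $z$ is $\kappa$-compact, some coprojection $r_0\colon Lw_0\to z$ has a section $s_0$. Suppose given a section $s_i$ of $r_i\colon Lw_i\to z$. By compactness of $Lw_i$ there is a transition map $t_i\colon Lw_i\to Lw_{i+1}$ with $t_i\simeq t_is_ir_i$, and we put $s_{i+1}=t_is_i$. The sequence $z\to Lw_0\to z\to Lw_1\to\cdots$ shows that $z\simeq L(\colim_iw_i)$.

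Finally, $D\otimes\PP(C)$ is the $\kappa$-filtered colimit of the categories $D\otimes\PP(J)\simeq\Hom_K(C,\PP_K(J))$, over the functors $J\to C$ with $J$ small. So $z$ lifts to one of them, and the lift is a section of $\PP_K(J)\to C$.
\end{proof}

\begin{prop}\label{prop:ground}
For every $K$, the category $\Mod_K$ is a ground category.
\end{prop}

\begin{proof}
The terminal category is a zero object of $\COC$. The decomposition $(c,d)\simeq(c,\emptyset)+(\emptyset,d)$ shows that $C\times D$ is also a coproduct. So $\COC$ and $\Mod_K$ are semiadditive. The module $\PP_K([1])$ is dualizable and corepresents the space of arrows, which detects equivalences. As $\Mod_K$ is presentable, this module generates it under colimits.
\end{proof}

\subsection*{Powers and coslices}

Let $\V=\Mod_K$. For $J\in\CAT$ and an $A$-algebra $T$, the functor category $T^J$ is an $A$-algebra with the pointwise structure. These powers determine the hom-categories of $A$-algebras, through $\Map(J,\Hom(S,T))\simeq\Map(S,T^J)$.

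We call $f\colon A\to R$ \emph{2-coexponentiable} if $\Phi$ has a left adjoint and the adjunction induces equivalences of hom-categories. By the formula above, this means that $\Phi$ preserves limits and that the canonical maps $\Phi(T^J)\to\Phi(T)^J$ are equivalences. This is the notion used in~\cite{AFG}. We shall see that it agrees with coexponentiability when $\cO$ has a unital multiplication.

A morphism $N\to N'$ in $\COC$ is a \emph{coslice} if it is equivalent under $N$ to $x+(-)\colon N\to N_{x/}$ for some $x\in N$.

\begin{lem}\label{lem:coslice}\leavevmode
\begin{enumerate}
\item The pushout in $\COC$ of $N\to N_{x/}$ along $h\colon N\to C$ is $C\to C_{hx/}$.
\item Let $a\colon N\to N'$ be a morphism in $\COC$. Suppose that, for every $J\in\CAT$, the constant-diagram functors $\Delta$ exhibit $a^J\colon N^J\to N'^J$ as the pushout of $a$ along $\Delta\colon N\to N^J$. Then $a$ is a coslice.
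\end{enumerate}
\end{lem}

\begin{proof}
(i) For any $x\in\widehat N$, the pullback of $\widehat N_{x/}\to\widehat N$ along the right adjoint of $\widehat h$ is $\widehat C_{\widehat hx/}$. This proves the analogous statement for presentable categories. For $x\in N$, restrict to $\kappa$-compact objects.

(ii) Let $g$ be the right adjoint of $\widehat a$. Take $J=[1]$, and recall that $\mathrm{Ind}_\kappa$ commutes with $(-)^{[1]}$~\cite[5.3.5.15]{HTT}. The right adjoint of $\Delta$ is then evaluation at the source, and the hypothesis becomes
\[
(\widehat{N'})^{[1]}\simeq\widehat{N'}\times_{\widehat N}\widehat N^{[1]}.
\]
So $g$ is a left fibration. Its domain has an initial object, whence $\widehat{N'}\simeq\widehat N_{x/}$ over $\widehat N$, with $x=g(\emptyset)$.

It remains to see that $x$ lies in $N$. Write $x=\colim_{j\in J}x_j$, with $J$ a $\kappa$-filtered category and $x_j\in N$. By the hypothesis for this $J$ and the proof of~(i), $\mathrm{Ind}_\kappa(N'^J)$ is the coslice of $\mathrm{Ind}_\kappa(N^J)$ under $\colim_j\Delta x_j$. Hence, for $y\in N^J$, the maps $a(x_j)\to\emptyset$ adjoint to $x_j\to x$ induce an equivalence
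\[
\colim_j\lim_i\Map(y_i,x_j)\xrightarrow{\ \simeq\ }\Map_{N'^J}(a^Jy,\emptyset)\simeq\lim_i\Map(y_i,x).
\]
For $y_i=x_i$ this is the canonical map $\colim_j\Map(x,x_j)\to\Map(x,x)$. So $x$ is a retract of some $x_j$, and is $\kappa$-compact.
\end{proof}

\section{Morphisms of 2-rigs and coexponentiability}\label{sec:mor}

Fix a morphism $f\colon A\to R$ in $\Alg(\V)$. This section proves the following two theorems, the second of which is Theorem~B.

\begin{thm}\label{thm:unital}
Suppose that $\cO$ has a unital multiplication. The following are equivalent.
\begin{enumerate}[(a)]
\item The morphism $f$ is coexponentiable.
\item The right $E_A$-module $E_R$ is dualizable, and $\alpha(k)$ is an equivalence for all $k\ge0$.
\item The right $E_A$-module $E_R$ is dualizable, and $\alpha_T\colon E_R\otimes_{E_A}T\to R+_AT$ is an equivalence for all $T\in\Alg_A(\V)$.
\end{enumerate}
For $\V=\Mod_K$, they are also equivalent to $f$ being 2-coexponentiable.
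\end{thm}

\begin{thm}\label{thm:general}
Let $\V=\Mod_K$ and let $\cO$ be arbitrary. Then $f$ is 2-coexponentiable if and only if $E_R$ is a dualizable right $E_A$-module, $\alpha(k)$ is an equivalence for all $k\ge2$, and $\alpha(0)$ is a coslice.
\end{thm}

Most of the work is in proving necessity, which occupies Propositions~\ref{prop:positive}, \ref{prop:zero} and~\ref{prop:dual}.

\subsection*{Graded algebras}

For $\Gamma=\NN^k$, let $\V^\Gamma$ be the $\V$-algebra of $\Gamma$-graded objects under convolution, with $\V$ placed in degree $0$. Write $C\langle d\rangle$ for an object $C$ placed in degree $d$. A homomorphism $h\colon\Gamma\to\Gamma'$ induces a base change $h_!$, given by summing over fibres. For $\Gamma'=0$ this is the total object $|X|=\bigoplus_dX_d$. The functor $\Psi$ acts on graded modules degreewise. A graded $A$-algebra $T$ is \emph{connected} if $A\to T_0$ is an equivalence.

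Give $\Gamma$ the product order, and let $D\subseteq\Gamma$ be non-empty and downward closed. Let $\tau_D$ replace the components outside $D$ by $0$. This is a localization of $\V^\Gamma$. It is compatible with the tensor product in the sense of~\cite[2.2.1.9]{HA}, because $(X\otimes Y)_d$ only involves degrees $\le d$. Thus restriction $\V^\Gamma\to\V^D$ is a base change, and there are maps of graded $A$-algebras $T\to\tau_DT$, functorial in $T$ and $D$.

\begin{lem}\label{lem:graded}\leavevmode
\begin{enumerate}
\item The map $\Phi(T)_d\to\Phi(\tau_DT)_d$ is an equivalence for $d\in D$.
\item If $T$ vanishes outside a submonoid $\Gamma'\subseteq\Gamma$, then so does $\Phi(T)$.
\item Suppose that $\Phi$ preserves $J$-indexed limits in $\Alg_A(\V)$. Then it preserves the limit of any $J$-indexed diagram of graded $A$-algebras that vanish outside a fixed finite set of degrees.
\end{enumerate}
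\end{lem}

\begin{proof}
Parts (i) and (ii) hold because $\Phi$ commutes with the base changes $\V^\Gamma\to\V^D$ and $\V^{\Gamma'}\to\V^\Gamma$. For (iii), let $T_\bullet$ be the limit cone. Finite sums in $\V$ are products, so $|T_\bullet|$ is a limit cone. Hence so is $\Phi|T_\bullet|\simeq|\Phi T_\bullet|$. Each cone $\Phi(T_\bullet)_d$ in $\V$ is a retract of this one.
\end{proof}

\begin{lem}\label{lem:key}
Suppose that $\Phi$ preserves pullbacks. Let $k\ge1$, let $T$ be a connected $\NN^k$-graded $A$-algebra, and let $d=(1,\dots,1)$. Then $\alpha_T$ is an equivalence in degree $d$.
\end{lem}

\begin{proof}
Assume first that $T$ vanishes outside $\NN d$. Connected algebras with this property are closed under sifted colimits. Taking the part of non-zero degree is a conservative functor from them to objects graded by the positive multiples of $d$. It preserves sifted colimits and has $F_A$ as left adjoint, so it is monadic. By the bar resolution we may therefore assume that $T=F_A(C)$, with $C$ concentrated in positive multiples of $d$. The degree $d$ part of~\eqref{eq:free} is then $\alpha(1)\otimes C_d$, which is an equivalence.

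In general, put $Q=\{0,1\}^k$ and $\partial=Q\setminus\{d\}$. By Lemma~\ref{lem:graded}(i) we may replace $T$ by $\tau_QT$. We claim that
\begin{equation}\label{eq:vanish}
\Phi(\tau_DT)_d\simeq0\qquad\text{for every non-empty downward closed }D\subseteq\partial .
\end{equation}
We argue by induction on the size of $D$. If $D$ has a greatest element, then $D$ lies in a coordinate hyperplane and Lemma~\ref{lem:graded}(ii) applies. Otherwise $D=D'\cup D''$ for two proper non-empty downward closed subsets. Checking degreewise, we have
\[
\tau_DT\simeq\tau_{D'}T\times_{\tau_{D'\cap D''}T}\tau_{D''}T .
\]
By Lemma~\ref{lem:graded}(iii) and the induction hypothesis, $\Phi(\tau_DT)_d$ is a pullback of zero objects. This proves~\eqref{eq:vanish}.

Now form the pullback of graded $A$-algebras $S=A\times_{\tau_\partial T}T$. It is connected, it vanishes outside $\{0,d\}$, and $S_d\to T_d$ is an equivalence. By Lemma~\ref{lem:graded}(iii) and~\eqref{eq:vanish},
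\[
\Phi(S)_d\simeq\Phi(A)_d\times_{\Phi(\tau_\partial T)_d}\Phi(T)_d\simeq0\times_0\Phi(T)_d\simeq\Phi(T)_d .
\]
Thus $S\to T$ identifies $\alpha_S$ with $\alpha_T$ in degree $d$, and the first paragraph applies to $S$.
\end{proof}

\subsection*{Necessary conditions}

\begin{prop}\label{prop:positive}
If $\Phi$ preserves pullbacks, then $\alpha(k)$ is an equivalence for all $k\ge1$.
\end{prop}

\begin{proof}
Let $d_1,\dots,d_k$ be the basis of $\NN^k$, and let $C=\bigoplus_i\one\langle d_i\rangle$. In degree $(1,\dots,1)$, the object $C^{\otimes m}$ is zero for $m\ne k$, and for $m=k$ it is the free $\Sigma_k$-object on $\one$. By~\eqref{eq:free}, the component of $\alpha_{F_A(C)}$ in this degree is $\alpha(k)$. Apply Lemma~\ref{lem:key}.
\end{proof}

\begin{prop}\label{prop:zero}
If $\Phi$ preserves pullbacks and $\cO$ has a unital multiplication $(\mu,e)$, then $\alpha(0)$ is an equivalence.
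\end{prop}

\begin{proof}
Let $\one[\Gamma]$ be the monoid algebra of $\Gamma$, a commutative algebra in $\V^\Gamma$ with $\one$ in each degree. Then $A[\Gamma]=A\otimes\one[\Gamma]$ is a connected graded $A$-algebra. Put $X(\Gamma,d)=\Phi(A[\Gamma])_d$, and let $t^d\colon\one\to X(\Gamma,d)$ be the image of the constant $e$ of $A\simeq A[\Gamma]_d$. In particular $t^0=e$.

A homomorphism $h\colon\Gamma\to\Gamma'$ gives a map of $A$-algebras $h_!A[\Gamma]\to A[\Gamma']$, which restricts to equivalences $A[\Gamma]_d\simeq A[\Gamma']_{h(d)}$. It induces maps
\[
h_*\colon X(\Gamma,d)\longrightarrow X(\Gamma',h(d)).
\]
These are functorial in $h$, commute with $\mu$ and $\alpha$, and send $t^d$ to $t^{h(d)}$.

Put $X_1=X(\NN,1)$ and $X_{11}=X(\NN^2,(1,1))$. The homomorphism $\NN\to0$ induces $\varepsilon\colon X_1\to R$. By Lemma~\ref{lem:key}, $\alpha$ identifies both $X_1$ and $X_{11}$ with $\Psi(A)$. This has two consequences. First, $\varepsilon$ is identified with $\alpha(0)$. Second, the diagonal $\delta\colon\NN\to\NN^2$ induces an equivalence $\delta_*\colon X_1\to X_{11}$. The two projections $p,q\colon\NN^2\to\NN$ are retractions of $\delta$, so
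\[
p_*\simeq q_*\colon X_{11}\longrightarrow X_1 .
\]
Let $i\colon\NN\to\NN^2$ be the first inclusion, so that $pi=\id$ and $qi=0$. Identifying $R$ with $X(\NN,0)$, define
\[
\rho=\mu(-,t^1)\colon R\to X_1,\qquad m=\mu\big(i_*(-),t^{(0,1)}\big)\colon X_1\to X_{11}.
\]
Then $\varepsilon\rho\simeq\mu(-,e)\simeq\id$, and
\[
\rho\varepsilon\simeq q_*m\simeq p_*m\simeq\mu(-,e)\simeq\id .
\]
So $\varepsilon$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:dual}
If $f$ is coexponentiable, then $E_R$ is a dualizable right $E_A$-module.
\end{prop}

\begin{proof}
Let $L$ be left adjoint to the forgetful functor from $\NN$-graded $A$-algebras to $\NN$-graded $E_A$-modules. For a left $E_A$-module $M$ in $\V$, put $S(M)=\tau_{\{0,1\}}L(M\langle1\rangle)$. The natural maps $A\to S(M)_0$ and $M\to S(M)_1$ are equivalences. Indeed, this holds for $M=E_A\otimes C$, where $L(M\langle1\rangle)=F_A(C\langle1\rangle)$, and all terms preserve sifted colimits in $M$.

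It follows that $S$ preserves limits indexed by weakly contractible categories. By Lemma~\ref{lem:key} we have $\Psi(M)\simeq\Phi(S(M))_1$, naturally in $M$. So $\Psi$ preserves such limits too, by Lemma~\ref{lem:graded}(iii). Any diagram $J\to\Mod_{E_A}$ has the same limit as its extension to the weakly contractible category $J^{\triangleright}$ with $0$ at the cone point, and $\Psi(0)=0$. Hence $\Psi$ preserves all limits, and Lemma~\ref{lem:dual} applies.
\end{proof}

\subsection*{Proofs of the characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Note that if $E_R$ is dualizable, then $\Psi\simeq\Hom_{E_A}(E_R^\vee,-)$ preserves limits and powers. Also, limits and colimits in $\Mod_K$ are computed in $\COC$. Put $N=\Psi(A)$.

Suppose that $f$ is 2-coexponentiable. The first two conditions hold by Propositions~\ref{prop:dual} and~\ref{prop:positive}. As $\Phi$ and $\Psi$ preserve powers, $\alpha_{A^J}$ is identified with $\alpha(0)^J\colon N^J\to R^J$. By Lemma~\ref{lem:square}, the functor $\alpha(0)$ satisfies the hypothesis of Lemma~\ref{lem:coslice}(ii). So it is a coslice.

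Conversely, suppose that the three conditions hold, with $R\simeq N_{x/}$. Let $x_T$ be the image of $x$ under $\Psi(A)\to\Psi(T)$. Lemmas~\ref{lem:square} and~\ref{lem:coslice}(i) give an equivalence of categories
\[
\Phi(T)\simeq\Psi(T)_{x_T/}=\{x_T\}\times_{\Psi(T)}\Psi(T)^{[1]},
\]
natural in $T$. The right-hand side preserves limits and powers because $\Psi$ does. Limits and powers of algebras are detected on underlying categories, so $f$ is 2-coexponentiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unital}]
Propositions~\ref{prop:positive}, \ref{prop:zero} and~\ref{prop:dual} show that (a) implies (b). Lemma~\ref{lem:square} shows that (b) implies (c). Under (c), the underlying object of $\Phi(T)$ is $\Psi(T)$, which preserves limits in $T$; this gives (a). For $\V=\Mod_K$, condition (b) implies 2-coexponentiability by Theorem~\ref{thm:general}, since an equivalence is a coslice under the initial object.
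\end{proof}

\begin{ex}\leavevmode
\begin{enumerate}
\item For $\cO=\EE_\infty$ we have $U_A(k)=A$ for all $k$, so every $\alpha(k)$ is an equivalence. Thus \emph{a morphism $A\to R$ of symmetric 2-rigs is coexponentiable if and only if $R$ is a dualizable $A$-module.}

\item For $\cO=\EE_1$, \emph{the morphism $f$ is coexponentiable if and only if $R\otimes f\colon R\otimes A\to R\otimes R$ is an equivalence and $R$ is a dualizable right $A$-module.}

Indeed, $F_A(C)=\bigoplus_kA\otimes(C\otimes A)^{\otimes k}$. So $E_A$-modules are $A$-bimodules, $\Psi(M)=R\otimes_AM\otimes_AR$, and for $k\ge1$ the map $\alpha(k)$ is a sum of copies of $R\otimes f^{\otimes(k-1)}\otimes R$. As $R$ is a retract of $R\otimes R$, these are all equivalences if and only if $R\otimes f$ is one. In that case $R\otimes_AM\to\Psi(M)$ is an equivalence for free bimodules, hence for all bimodules, and taking $M=A$ shows that $\alpha(0)$ is an equivalence.

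It remains to see that $R$ is dualizable if $R\otimes_A(-)$ preserves limits of bimodules. In that case $R\otimes_A\Hom(Y,A)\to\Hom(Y,R)$ is an equivalence for dualizable $Y\in\V$, hence for all $Y$. Therefore $R\otimes_A\Hom_A(M,A)\to\Hom_A(M,R)$ is an equivalence for free bimodules $M$, hence for $M=R$.

\item For $\cO=\EE_0$ and $\V=\Mod_K$ we have $E_A=K$, $U_A(k)=0$ for $k\ge2$, and $\alpha(0)=f$. So the 2-coexponentiable morphisms are exactly the coslices, such as the free functor from sets to pointed sets. The hypothesis on $\cO$ in Theorem~\ref{thm:unital} therefore cannot be dropped.
\end{enumerate}
\end{ex}

\section{Coexponentiable 2-rigs and commutativity}\label{sec:obj}

We now make the criterion explicit for objects. Theorem~A is the case $\V=\Mod_K$ of the following result. By Theorem~\ref{thm:unital}, it is immaterial there whether the adjoint is required to be 2-categorical.

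\begin{thm}\label{thm:En}
Let $1\le n\le\infty$. An $\EE_n$-algebra $R$ in $\V$ is coexponentiable if and only if it is dualizable in $\V$ and underlies a commutative algebra such that $\Map_{\CAlg(\V)}(R,T)$ is $(n-2)$-truncated for all $T\in\CAlg(\V)$.
\end{thm}

For $n=\infty$ this is the first example above. For finite $n$ it is the combination of Propositions~\ref{prop:central} and~\ref{prop:En} below.

\subsection*{Central algebras}

Let $\cO$ be reduced with $\cO(2)\ne\emptyset$. Then $\one$ is the initial algebra, so there is a natural map of algebras
\[
\pi_T\colon R+T\longrightarrow R\otimes T .
\]
We call $R$ \emph{central} if $\pi_T$ is an equivalence for all $T\in\Alg(\V)$.

\begin{prop}\label{prop:central}
An $\cO$-algebra is coexponentiable if and only if it is central and dualizable in $\V$. Every central algebra underlies a commutative algebra.
\end{prop}

\begin{proof}
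If $R$ is central and dualizable, then $R+(-)\simeq R\otimes(-)$ preserves limits.

Conversely, let $R$ be coexponentiable and choose $\mu\in\cO(2)$. As $\cO$ is reduced, the constant $e$ is a two-sided unit for $\mu$, and $E_\one=\one$. By Theorem~\ref{thm:unital}, the object $E_R$ is dualizable and each $\alpha_T\colon E_R\otimes T\to R+T$ is an equivalence. Following~\cite{SY}, consider the map in $\V$
\[
s_T\colon R\otimes T\longrightarrow(R+T)\otimes(R+T)\xrightarrow{\ \mu\ }R+T .
\]
It satisfies $\pi_Ts_T\simeq\mu(-,e)\otimes\mu(e,-)\simeq\id$. Let $\ell\colon R\to E_R=F_R(\mathsf x)(1)$ be the map $\mu(-,\mathsf x)$. By naturality, the action of $E_R$ on an $R$-algebra restricts along $\ell$ to left multiplication by $R$. So $s_T\simeq\alpha_T\circ(\ell\otimes T)$. Taking $T=\one$ shows that $\ell$ is an equivalence. Hence $R$ is dualizable, every $s_T$ is an equivalence, and so is every $\pi_T$.

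For the last assertion, let $\mathcal Z\subseteq\Alg(\V)$ be the full subcategory of central algebras. It contains $\one$. It is closed under tensor products, because for $R,R'\in\mathcal Z$ the canonical maps give
\[
(R\otimes R')+T\simeq R+R'+T\simeq R\otimes(R'+T)\simeq R\otimes R'\otimes T .
\]
The symmetric monoidal structure of $\mathcal Z$ is cocartesian, so each of its objects is a commutative algebra in it~\cite[2.4.3.10]{HA}. Thus $R$ lifts to
\[
\CAlg(\Alg(\V))\simeq\Alg(\CAlg(\V))\simeq\CAlg(\V).
\]
The last equivalence holds because $\CAlg(\V)$ is cocartesian and $\cO$ is reduced~\cite[2.4.3.9]{HA}. Under it, the forgetful functor to $\Alg(\V)$ is restriction along $\cO\to\EE_\infty$.
\end{proof}

\subsection*{Little discs}

Let $\cO=\EE_n$ with $1\le n<\infty$. An $\EE_n$-algebra $R$ is a symmetric monoidal functor on the category $\Disk$ of finite disjoint unions of copies of $\RR^n$ and framed embeddings. Its factorization homology over an open set $M\subseteq\RR^n$ is $\int_MR=\colim_{U\in\Disk_{/M}}R(U)$; in particular $\int_{\RR^n}R=R$. We use two results of Ayala and Francis, both natural in the manifolds involved.
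\begin{itemize}
\item If $M$ is the gluing of $M'$ and $M''$ along a collar $M_0\times\RR$, then $\int_MR\simeq\int_{M'}R\otimes_{\int_{M_0\times\RR}R}\int_{M''}R$~\cite[Lemma~3.18]{AF}.
\item If $R$ is commutative, then $\int_MR$ is the copower of $R$ by the space $M$ in $\CAlg(\V)$~\cite[Proposition~5.1]{AF}.
\end{itemize}

\begin{prop}\label{prop:En}
For an $\EE_n$-algebra $R$ in $\V$, the following are equivalent.
\begin{enumerate}[(a)]
\item The algebra $R$ is central.
\item The map $\int_{\RR^n\setminus\{0\}}R\to R$ is an equivalence.
\item The algebra $R$ underlies a commutative algebra such that $\Map_{\CAlg(\V)}(R,T)$ is $(n-2)$-truncated for all $T$.
\end{enumerate}
\end{prop}

\begin{proof}
We first describe $\pi$ on free algebras. In arity one this recovers the description of the enveloping algebra in~\cite[\S3]{Fra}. The algebra $R+F(C)$ is freely generated by the algebra $R$ and the object $C$. By the formula for operadic Kan extensions (\cite[\S3.1.3]{HA}; see also~\cite{BL}), its underlying object is the colimit of $R(U)\otimes C^{\otimes I}$ over the category of triples
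\[
U\in\Disk,\qquad I\in\mathfrak S,\qquad\text{a framed embedding }U\sqcup(I\times\RR^n)\hookrightarrow\RR^n .
\]
Forgetting $U$ maps this category to the space of finite configurations in $\RR^n$. By the Fadell--Neuwirth fibration, the fibre over a configuration $I\subseteq\RR^n$ is $\Disk_{/\RR^n\setminus I}$.

The object $R\otimes F(C)$ is the analogous colimit in which $U$ and $I\times\RR^n$ are embedded independently, and $\pi_{F(C)}$ is induced by forgetting that their images are disjoint. Computing the colimits fibrewise, we find $\pi_{F(C)}\simeq\bigoplus_k(\pi(k)\otimes C^{\otimes k})_{h\Sigma_k}$, where
\begin{equation}\label{eq:pik}
\pi(k)=\colim_{I\in\mathrm{Conf}_k(\RR^n)}\Big(\int_{\RR^n\setminus I}R\longrightarrow\int_{\RR^n}R\Big).
\end{equation}

(a)$\Rightarrow$(b). The map in (b) is $\pi(1)$, which is a direct summand of $\pi_{F(\one)}$.

(b)$\Rightarrow$(a). Let $M\subseteq\RR^n$ be open and $p\in M$. Choose open balls $B'\subsetneq B\subseteq M$ centred at $p$. Both $M$ and $M\setminus\{p\}$ are gluings along the collar $B\setminus\overline{B'}$. So the map $\int_{M\setminus\{p\}}R\to\int_MR$ is obtained from the equivalence $\int_{B\setminus\{p\}}R\to\int_BR$ by applying
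\[
\textstyle\int_{M\setminus\overline{B'}}R\ \otimes_{\int_{B\setminus\overline{B'}}R}\ (-),
\]
and is an equivalence. Filling in the points of $I$ one at a time shows that each map~\eqref{eq:pik} is an equivalence. Thus $\pi_T$ is an equivalence for free $T$. Its source and target preserve sifted colimits in $T$, so $R$ is central.

(b)$\Leftrightarrow$(c). Under either condition $R$ underlies a commutative algebra; for (b) this follows from (a) and Proposition~\ref{prop:central}. For such an algebra, (b) says that the fold map from the copower of $R$ by $S^{n-1}$ to $R$ is an equivalence. By the Yoneda lemma, this means that the diagonal $X\to X^{S^{n-1}}$ is an equivalence for each space $X=\Map_{\CAlg(\V)}(R,T)$. That holds if and only if $X$ is $(n-2)$-truncated.
\end{proof}

\subsection*{Ordinary 2-rigs}

\begin{cor}\label{cor:ordinary}
Among ordinary 2-rigs of each kind, the coexponentiable ones are as follows.
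\begin{enumerate}
\item Symmetric: those that are cocontinuous retracts of a presheaf category on a small category \textup{(\cite{AFG})}.
\item Braided: those as in \textup{(i)} for which no morphism to a symmetric 2-rig has a non-identity monoidal automorphism.
\item Monoidal: $\Set$ and the zero 2-rig.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) are Theorem~\ref{thm:En} for $\V=\Mod_{\Set}$, together with Proposition~\ref{prop:retract}.

For $n=1$ the theorem asks that $R$ be dualizable and symmetric with $R\otimes R\simeq R$ via the multiplication. Both $\Set$ and $0$ qualify. Conversely, let $R$ be such a 2-rig, with unit morphism $\eta\colon\Set\to R$ and unit object $I$. Since $R^\vee$ is a module over the idempotent algebra $R$, the map $\eta\otimes R^\vee$ is an equivalence. By duality so is $R\otimes\eta^\vee$, and hence so is their composite $\eta\eta^\vee\colon R^\vee\to R$. Thus $\eta$ has a cocontinuous section $j$.

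Put $X=j(I)$, so that $j\eta\cong X\times(-)$ and $\eta(X)\cong I$. If $X$ is empty, then $I$ is initial and $R=0$. Otherwise $\eta$ is faithful, so the endomorphism monoid of $X$ embeds in the commutative monoid of endomorphisms of $I$. Then $X$ is a singleton, and $\eta$ is an equivalence.
\end{proof}

The following examples show that the answer in Theorem~A changes with each value of $n$.

\begin{ex}\leavevmode
\begin{enumerate}
\item In~\cite[Example~4.15]{AFG} the category $\Set\times\Set$ is given three coexponentiable symmetric structures. They are convolution for the group $\mathbb Z/2$, the dual sets $\Set[\varepsilon]$, and convolution for the two-element semilattice. None is coexponentiable as a monoidal 2-rig, and only the third is coexponentiable as a braided 2-rig.

For the first, the morphism $(X_0,X_1)\mapsto\mathbb Z[X_0]\oplus\mathbb Z[X_1]$ to abelian groups has the automorphism $1\oplus(-1)$. For the second, the endomorphism $(X_0,X_1)\mapsto(X_0,X_1+X_1)$ has the automorphism exchanging the two summands.

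A morphism out of the third is an object $u$ with an associative and commutative isomorphism $m\colon u\otimes u\to u$. For $b\in\mathrm{Aut}(u)$ put $\phi(b)=m(b\otimes1)m^{-1}$. Commutativity gives $\phi(b)=m(1\otimes b)m^{-1}$, and associativity gives $\phi\phi=\phi$. A monoidal automorphism $b$ satisfies $b=\phi(b)^2$. Applying the homomorphism $\phi$ yields $\phi(b)=\phi(b)^2$, so $\phi(b)=1$ and $b=1$.

\item Let $m\ge0$, and let $K$ be the symmetric 2-rig of $\kappa$-compact objects in the category of $m$-truncated spaces. The 2-rig of species $R=\PP_K(\mathfrak S)$ is dualizable, and $\Map_{\CAlg}(R,T)$ is the space of objects of $T$. This space is always $(m+1)$-truncated. For $T=K$ it is not $m$-truncated, as the automorphisms of the Eilenberg--Mac~Lane space of type $(\mathbb Z/2,m)$ show. So $R$ is coexponentiable as an $\EE_n$-monoidal 2-rig over $K$ exactly when $n\ge m+3$.
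\end{enumerate}
\end{ex}

\section{Convolution 2-rigs and cartesian closure}\label{sec:conv}

In this section all 2-rigs are ordinary and symmetric. We write $\RIG$ for their bicategory and abbreviate $\PP_\Set$ to $\PP$. Let $\CRig\subseteq\RIG$ be the full sub-bicategory on the 2-rigs $\PP(M)$, where $M$ is a small symmetric monoidal category and the tensor product is Day convolution. It is closed under finite coproducts~\cite[Proposition~4.9]{AFG}. All of its objects are coexponentiable in $\RIG$. Within $\CRig$ the answer is different.

\begin{thm}\label{thm:conv}
The 2-rig $\PP(M)$ is coexponentiable in $\CRig$ if and only if the monoidal structure of $M$ is cartesian. In particular, the opposite of $\CRig$ is not cartesian closed.
\end{thm}

One coexponential suffices to detect this. Let $N$ be the free symmetric monoidal category on four objects and one morphism $a\otimes b\to c\otimes d$. For a 2-rig $R$, the category $\mathcal Q(R)=\RIG(\PP(N),R)$ is that of quintuples
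\[
(A,B,C,D,\ \phi\colon A\otimes B\to C\otimes D)
\]
in $R$. Its morphisms are the quadruples of maps compatible with $\phi$.

\begin{lem}\label{lem:Q}
If $\mathcal Q(R)$ has finite limits, then the monoidal structure of $R$ is cartesian.
\end{lem}

\begin{proof}
Each of the four projections $\mathcal Q(R)\to R$ has a left adjoint, which fills the other three places with the initial object. Indeed, the domain of $\phi$ is then initial, so compatibility with $\phi$ is automatic. The projections therefore preserve limits. Write $I$ for the unit of $R$.

The terminal object of $\mathcal Q(R)$ has the form $(1,1,1,1,\theta)$, with $1$ terminal in $R$. For any $\phi\colon X\otimes I\to1\otimes1$, the morphism from $(X,I,1,1,\phi)$ to it shows that $\phi=\theta\circ(!\otimes{!})$. So there is exactly one such $\phi$, and $1\otimes1$ is terminal.

Next, let $\phi_i\colon X\otimes I\to C_i\otimes D_i$ for $i=1,2$. The pullback of the objects $(X,I,C_i,D_i,\phi_i)$ over $(X,I,1,1,!)$ has the form
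\[
(X,I,C_1\times C_2,D_1\times D_2,\phi),
\]
where $\phi$ lifts both $\phi_1$ and $\phi_2$. Any other common lift $\phi'$ defines a cone. The induced morphism to the pullback has identity components, so $\phi'=\phi$. Hence the canonical map
\[
(C_1\times C_2)\otimes(D_1\times D_2)\longrightarrow(C_1\otimes D_1)\times(C_2\otimes D_2)
\]
is invertible. In particular, $C\otimes D\to(C\otimes1)\times(1\otimes D)$ is invertible. Taking $C=D=I$ shows that $I$ is terminal. The same map then exhibits $C\otimes D$ as the product of $C$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
If $M$ is cartesian, then the coexponential in $\RIG$ of a convolution 2-rig by $\PP(M)$ is again a convolution 2-rig, by~\cite[Proposition~5.4]{AFG}. This gives sufficiency.

Conversely, suppose that the coexponential of $\PP(N)$ by $\PP(M)$ exists in $\CRig$, and write it as $\PP(L)$. We do not assume that it agrees with the coexponential in $\RIG$. Since $\Set$ is a convolution 2-rig,
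\[
\mathcal Q(\PP(M))\simeq\RIG\big(\PP(N),\PP(M)+\Set\big)\simeq\RIG(\PP(L),\Set).
\]
The last category is that of symmetric strong monoidal functors $L\to(\Set,\times)$. It has finite limits, computed pointwise, because limits commute with products. By Lemma~\ref{lem:Q}, $\PP(M)$ is cartesian. The Yoneda embedding is strong monoidal and reflects limits, so $M$ is cartesian too. For the final assertion, take $M$ to be the discrete monoidal category $\mathbb Z/2$.
\end{proof}

\end{document}
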